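# TRANSIENCE ON GALTON–WATSON TREES FROM A FIRST MOMENT BOUND

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Collevecchio and of Dai that once-reinforced random walk on a supercritical Galton–Watson tree is transient for every value of the reinforcement. During its first excursion from the root, the walk visits on average at most one vertex of each level. If it were recurrent, optional stopping would force this average to grow exponentially. No auxiliary process is constructed. The same argument applies to biased random walk, and a variant shows that the vertex-reinforced jump process is transient when the offspring mean exceeds $8/3$.

## 1. Introduction

Let $\mathcal G$ be a Galton–Watson tree with root $\rho$ and offspring mean $m$, where $1<m<\infty$. Leaves are allowed, and no other moment is assumed. We study nearest neighbor processes $\mathbf X$ on $\mathcal G$ started at $\rho$, and write $\mathbf P$ for the joint law of the tree and the process. We call $\mathbf X$ *recurrent* if it returns to $\rho$ a.s., and *transient* otherwise. It is *positive recurrent* if the return time has finite mean. If $\rho$ has no children, the process stays there, and this counts as a return at time 1.

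Durrett, Kesten and Limic [10] showed that once-reinforced random walk is transient on regular trees. The extension to $\mathcal G$ is due to Collevecchio [4] and, independently, to Dai [7]. Collevecchio, Kious and Sidoravicius [5] later treated general trees by means of a correlated percolation.

The simplest proof we know is that of [4]. It assumes recurrence and extracts a branching process from the trajectory. This requires the independence of offspring numbers that are all read off the same path. Their mean is found by identifying the walk along a line of descent with a reinforced walk on the half-line, and solving the ruin problem for that walk. The survival theorem for supercritical branching processes then gives a contradiction.

Section 2 contains a complete proof without the embedded branching process, the survival theorem or the walk on the half-line. From [4] we keep the plan of assuming recurrence and computing a first moment. The contradiction comes from the observation that this moment never exceeds one, because a deep vertex has only one ancestor at each level. The proof conditions on one vertex at a time, and uses nothing beyond optional stopping for a bounded martingale.

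Sections 3 and 4, which are not needed for Section 2, recover the other two theorems of [4]. They concern biased random walk and the vertex-reinforced jump process. For the latter, the hypothesis $m>1/0.36$ of [4] is relaxed to $m>8/3$.

DEFINITION 1. The *level* $|\nu|$ of a vertex is its distance from $\rho$. We write $\operatorname{par}(\nu)$ for the parent of $\nu\ne\rho$, $Z_\nu$ for the number of children of $\nu$, and $\mathcal G_\nu$ for the subtree formed by $\nu$ and its descendants. Each vertex counts as its own ancestor, and $\nu\wedge\mu$ is the last common ancestor of $\nu$ and $\mu$. With $\inf\varnothing=\infty$, set

$$T_\nu:=\inf\{k: X_k=\nu\},\qquad H_\nu:=\inf\{k>T_\nu: X_k=\operatorname{par}(\nu)\},\qquad \sigma_n:=\inf\{k:|X_k|=n\}.$$

Let $\tau$ be the time of the first return to $\rho$. Vertices are labeled by finite words in the usual way. Sums over vertices run over all labels, with $T_\nu=\infty$ if $\nu\notin\mathcal G$.

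## 2. Once-reinforced random walk

Fix $\delta>0$. An edge has weight $1$ until it is first crossed, and weight $\delta$ from then on. At each step, the walk $\mathbf X$ crosses an incident edge chosen with probability proportional to its current weight.

Let $\nu\neq\rho$. The transition probabilities used to reach $\nu$ for the first time do not involve $\mathcal G_\nu$. On arrival, all edges of $\mathcal G_\nu$ have weight $1$, and the edge to $\operatorname{par}(\nu)$ has weight $\delta$. Hence the walk starts afresh at $\nu$:

**(R)** *Given $T_\nu<\infty$ and the path up to $T_\nu$, the tree $\mathcal G_\nu$ is distributed as $\mathcal G$, and the law of the walk during $[T_\nu,H_\nu]$, seen from $\nu$, depends neither on $\nu$ nor on that path.*

Consider the mean number of vertices of level $n$ visited during the first excursion,

$$a_n:=\sum_{|\nu|=n}\mathbf P(T_\nu<\tau).$$

LEMMA 1. *For every $n\ge1$, we have $a_n\le1$.*

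PROOF. For $h\geq 1$, let $q_h$ be the probability that the walk, having just discovered a vertex $\nu$, goes on to reach level $|\nu|+h$ before time $H_\nu$. By (R), this number depends only on $h$. It is nonincreasing in $h$, and it is positive because the next $h$ steps may all lead away from the root.

Write $\sigma=\sigma_{n+h}$. Applying (R) at the vertex $X_1$ gives $\mathbf P(\sigma<\tau)\le q_{n+h-1}\le q_h$. The events

$$\{T_\nu<\tau,\ T_\nu<\sigma<H_\nu\},\qquad |\nu|=n,$$

are contained in $\{\sigma<\tau\}$. They are disjoint, since the one indexed by $\nu$ forces $X_\sigma\in\mathcal G_\nu$. Therefore, by (R),

$$q_h\sum_{|\nu|=n}\mathbf P(T_\nu<\tau,\ T_\nu<\sigma)\ \le\ \mathbf P(\sigma<\tau)\ \le\ q_h. \tag{1}$$

Cancel $q_h$ and let $h\to\infty$. As $\sigma\uparrow\infty$, the sum increases to $a_n$. □

THEOREM 1. *For every $\delta>0$, once-reinforced random walk on $\mathcal G$ is transient.*

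PROOF. Suppose that $\tau<\infty$ a.s. Condition on $\mathcal G$, and take a vertex $\nu$ of level $n\ge1$ with a child $\mu$. Define

$$f(\mu):=n+\delta,\qquad f(x):=|x\wedge\nu|\quad\text{for }x\ne\mu .$$

On $\{T_\nu<\tau\}$, follow $f(X_k)$ from time $T_\nu$ until the walk hits $\rho$ or $\mu$. It changes only when the walk crosses an edge of the path from $\rho$ to $\mu$. At a vertex strictly between $\rho$ and $\nu$, the possible changes are $-1$ and $+1$, each with weight $\delta$. At $\nu$, they are $-1$ with weight $\delta$, and $+\delta$ with weight $1$. So we have a bounded martingale, which starts at $n$ and, by recurrence, ends at $0$ or $n+\delta$. By optional stopping,

$$\mathbf P(T_\mu<\tau\mid\mathcal G)=\frac n{n+\delta}\,\mathbf P(T_\nu<\tau\mid\mathcal G). \tag{2}$$

Sum over $\mu$ and $\nu$, and take expectations. By (R), $Z_\nu$ has mean $m$ given $\{T_\nu<\tau\}$, so

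$$a_{n+1}=\frac n{n+\delta}\sum_{|\nu|=n}\mathbf E[Z_\nu;\,T_\nu<\tau]=\frac{mn}{n+\delta}\,a_n. \tag{3}$$

Since $a_1=\mathbf P(Z_\rho\ge1)>0$ and $mn/(n+\delta)\to m>1$, we get $a_n\to\infty$. This contradicts Lemma 1. □

The closest precedent for Lemma 1 is Lemma 2.1 of Aïdékon [1]. For a walk already known to be transient, he uses the same kind of disjointness to bound the mean number of visited vertices of a level by the reciprocal of the escape probability. The additional point in (1) is to work at a finite depth and within one excursion. The factor $q_h$ then appears on both sides and cancels, so the bound no longer presupposes transience and can be used to prove it.

The factor $n/(n+\delta)$ appears in Lemma 1 of [4], where it is obtained by summing a series. Our function $f$ is $\delta$ times a sum of reciprocal edge weights along a path. Martingales of this kind go back, for reinforced walks, to Davis [8]. Transience on graphs with cycles calls for other methods; see [6] and [11] for small reinforcement.

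## 3. Biased random walk

Fix $\lambda>0$. Now $\mathbf X$ chooses its next position by giving weight $\lambda$ to the parent of the current vertex, if there is one, and weight $1$ to each child. Property (R) again holds, because the steps leading to the discovery of $\nu$ do not involve $\mathcal G_\nu$. Hence Lemma 1 holds, with the same proof.

THEOREM 2. *Biased random walk on $\mathcal G$ is*

(i) *transient when $\lambda<m$;*

(ii) *positive recurrent when $\lambda>m$.*

PROOF. (i) Suppose that $\tau<\infty$ a.s. Put $r_j:=\sum_{0\le i<j}\lambda^i$, and repeat the proof of Theorem 1 with $f(x):=r_{|x\wedge\mu|}$. At the ancestor of $\mu$ of level $j$, where $1\le j\le n$, the possible changes of $f$ are $-\lambda^{j-1}$ with weight $\lambda$, and $+\lambda^j$ with weight $1$. So we again have a bounded martingale, and (3) becomes

$$a_{n+1}=\frac{m\,r_n}{r_{n+1}}\,a_n .$$

Since $r_{n+1}/r_n\to\max(1,\lambda)<m$, this contradicts Lemma 1.

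(ii) Given $\mathcal G$, the walk is reversible, with conductance $\lambda^{-n}$ on each edge between levels $n$ and $n+1$. Let $C$ be the sum of all the conductances. For $j\ge1$,

$$\mathbf E[C\mid Z_\rho=j]=j\sum_{n\ge0}(m/\lambda)^n=\frac{j\lambda}{\lambda-m}<\infty .$$

An irreducible Markov chain with a finite invariant measure $\pi$ has mean return time $\sum_x\pi(x)/\pi(\rho)$ to $\rho$. Here this equals $2C/Z_\rho$. Hence $\mathbf E[\tau]\le2\lambda/(\lambda-m)$. □

The computation in (ii) is standard. Theorem 2 is contained in more general results of Pemantle [13] and Lyons [12]. For an extension of the method of [4] to random environments, see [2].

## 4. Vertex-reinforced jump process

Time is now continuous. Let $L(y,t)$ be one plus the time spent at $y$ up to time $t$. The vertex-reinforced jump process (VRJP) $\mathbf X$ moves to each neighbor $y$ of its position at rate $L(y,t)$. There is no explosion, since up to time $t$ each rate is at most $1+t$, and the successively discovered vertices have i.i.d. offspring numbers. Write $S(t):=L(\rho,t)-1$ for the time spent at the root.

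Suppose that $\nu$ is discovered at a moment when $L(\operatorname{par}(\nu),T_\nu)=1+x$. This value is frozen until $H_\nu$, and $L(\cdot,T_\nu)=1$ on $\mathcal G_\nu$. So (R) takes the following form.

**(R′)** *Given the path up to $T_\nu$, the process during $[T_\nu,H_\nu)$ is a VRJP on a fresh copy of $\mathcal G$, killed at rate $1+x$ while at the root of that copy.*

In particular, the conditional probability of $\{H_\nu=\infty\}$ is $\mathbf E[e^{-(1+x)S(\infty)}]$. The conditional probability of going on to level $|\nu|+h$ before $H_\nu$ is

$$q_h(x):=\mathbf E\big[e^{-(1+x)S(\sigma_h)};\ \sigma_h<\infty\big],$$

which is positive and nonincreasing in $h$. Since $q_h$ is now a function, we will cancel it by symmetrization.

THEOREM 3. *If $m>8/3$, then VRJP on $\mathcal G$ is transient.*

PROOF. Suppose that $\mathbf X$ is recurrent. Applying (R′) at the first vertex visited after $\rho$, we find that $S(\infty)=\infty$ a.s. The first jump to a given child $\mu$ of the root occurs at rate $1$ while the process is at $\rho$. Hence, given $\mathcal G$, the time $T_\mu$ is finite and $z_\mu:=S(T_\mu)$ is exponential with mean $1$. It follows that the finite measures on $[0,\infty)$ defined by

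$$\pi_h(A):=\sum_{|\mu|=1}\mathbf E\big[e^{-z_\mu};\ T_\mu<\sigma_{h+1},\ z_\mu\in A\big]$$

increase to $me^{-2z}\,dz$ as $h\to\infty$.

As in Lemma 1, the events $\{T_\mu<\sigma_{h+1}<H_\mu\}$, $|\mu|=1$, are disjoint. On the one indexed by $\mu$, we have $S(\sigma_{h+1})=z_\mu$. By (R′), for every $x\ge0$,

$$q_h(x)\ge q_{h+1}(x)\ge\sum_{|\mu|=1}\mathbf E\big[e^{-(1+x)z_\mu}q_h(z_\mu);\ T_\mu<\sigma_{h+1}\big]=\int e^{-xz}q_h(z)\,\pi_h(dz). \tag{4}$$

Divide by $q_h(x)$ and integrate against $\pi_h(dx)$. Symmetrizing in $x$ and $z$, and using $u+1/u\ge2$, we obtain

$$\pi_h([0,\infty))\ge\iint\frac{e^{-xz}}2\left(\frac{q_h(z)}{q_h(x)}+\frac{q_h(x)}{q_h(z)}\right)\pi_h(dx)\,\pi_h(dz)\ge\iint e^{-xz}\,\pi_h(dx)\,\pi_h(dz).$$

Let $h\to\infty$, and then use $e^{-xz}\ge1-xz$. This gives

$$\frac m2\ \ge\ m^2\int_0^\infty\!\!\int_0^\infty(1-xz)\,e^{-2x-2z}\,dx\,dz=\frac{3m^2}{16}.$$

Thus $m\le8/3$, contrary to the hypothesis. □

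The symmetrization is the one used in Schur's test for positive kernels. Since $8/3<1/0.36$, Theorem 3 contains the corresponding theorem of [4], and in particular it covers the 3-ary tree. Davis and Volkov [9] had earlier treated $b$-ary trees with $b\ge4$. The constant $8/3$ is not sharp: by a longer argument, Basdevant and Singh [3] showed that the critical mean is approximately $1.095$.
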